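# Stable moving embedded solitons in non-integrable lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malomed *et al.* [Chaos **16**, 013112 (2006)] found exact moving embedded lattice solitons (ELS), all of one amplitude, in a discrete complex modified KdV equation. From simulations they inferred that these solitons are stable, collide elastically and belong to a wider family, and they asked whether the lattice is integrable. We construct, for every $M\ge1$, a polynomial lattice of finite range with the same phonon spectrum and continuum limit, whose exact ELS have independent amplitude and velocity. We prove that all these solitons are nonlinearly stable for all time, and that collisions of up to $M$ of them are exactly elastic. The lattice has exactly $2M+1$ phase-invariant local conservation laws, so it is not integrable. For the original lattice we prove that moving solitons of every amplitude exist, that there is only one such conservation law, and that some of the exact solitons are unstable above an explicit threshold.

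**A pulse that travels through a lattice usually resonates with small linear waves and loses energy to them. Embedded solitons are the exceptional pulses that do not. Outside integrable models they have been found only for special combinations of amplitude and velocity, and their stability has been judged from simulations. This article gives non-integrable lattices in which amplitude and velocity can be chosen independently and stability can be proved. It also shows that an earlier model, reported to be completely stable, has an instability that can be written in closed form.**

## I. Introduction

Embedded solitons are localized waves whose frequency lies in the spectrum of the linear waves [1]. The first discrete examples were isolated solutions [2,3]. Malomed, Fujioka, Espinosa-Cerón, Rodríguez and González [4] then introduced the lattice

$$\dot r_n=(-2\varepsilon_0+\rho|r_n|^2)(r_{n+1}-r_{n-1})+(\varepsilon_0-\delta|r_n|^2)(r_{n+2}-r_{n-2}), \tag{1}$$

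which has a continuous family of exact moving ELS of fixed amplitude. They supported stability, elasticity of collisions and the existence of other amplitudes by simulations, and left integrability open.

The integrable Ablowitz–Ladik (AL) lattice and its higher flows have solitons with independent amplitude and velocity [5,6], but many perturbations destroy this family [7]. In non-integrable Schrödinger lattices, moving solitons have been found along curves in the frequency–velocity plane, by numerical and asymptotic methods [8,9] and in exact form [10]. Their robustness was tested numerically. For the cubic discrete Schrödinger equation, approximate traveling waves have been proved stable over long but finite times [11]. Stability for all time is known for supersonic Fermi–Pasta–Ulam waves [12], which outrun all phonons. We know of no earlier proof of stability for all time for moving ELS of a non-integrable complex lattice.

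Section II introduces the new lattices and their solitons, and constructs solitons of every amplitude for Eq. (1). Section III checks that the solitons are embedded. Section IV treats stability, instability and collisions. Section V determines the local conservation laws of both models, and Sec. VI collects the conclusions.

## II. The models and their families of moving solitons

Throughout, $\|\cdot\|$ is the $\ell^2(\mathbb Z)$ norm, $(Su)_n=u_{n+1}$ and $\Delta_j=S^j-S^{-j}$.

### A. The original lattice

After rescaling time, and reflecting $n$ if $\varepsilon_0<0$, Eq. (1) reads

$$\dot r_n=-2(1+g_1|r_n|^2)\Delta_1r_n+(1+g_2|r_n|^2)\Delta_2r_n, \tag{2}$$

with $g_1=-\rho/2\varepsilon_0$ and $g_2=-\delta/\varepsilon_0$. We assume $g_1,g_2>0$. The solitons of Ref. [4] exist for $\delta/\rho>2$ and have the form

$$A\,\mathrm{sech}[\kappa(n-x)]\,e^{i(\theta n+\varphi)},\qquad \dot x=V,\quad\dot\varphi=q, \tag{3}$$

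where

$$\kappa V=4\sinh\kappa\cos\theta-2\sinh2\kappa\cos2\theta,\qquad q=2\cosh2\kappa\sin2\theta-4\cosh\kappa\sin\theta, \tag{4}$$

$$\cosh^2\kappa=\delta/2\rho,\qquad g_jA^2=\sinh^2j\kappa. \tag{5}$$

The parameters $Q$ and $\Delta x$ of Ref. [4] enter only through $\theta=Q\Delta x$. Apart from position and phase, this is therefore a one-parameter family. Our first aim is to free $\kappa$ from the constraint (5).

### B. Lattices with a two-parameter family

We use two standard facts about the focusing AL hierarchy.

**(F1)** [6] There are functionals $C_j$, $j\ge1$, each a lattice sum of a phase-invariant polynomial of finite range, with quadratic part $\sum\bar u_nu_{n+j}$. The first two, together with the norm $N$, are

$$N=\sum\ln(1+|u_n|^2),\quad C_1=\sum\bar u_nu_{n+1},\quad C_2=\sum\Big[\bar u_{n-1}u_{n+1}(1+|u_n|^2)+\tfrac12(\bar u_nu_{n+1})^2\Big]. \tag{6}$$

Every real linear combination $H$ of $N$, $\mathrm{Re}\,C_j$ and $\mathrm{Im}\,C_j$ generates a flow $\dot u_n=i(1+|u_n|^2)\,\partial H/\partial\bar u_n$, which conserves $N$ and all $C_j$.

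**(F2)** [5] An $m$-soliton field is specified by $m$ distinct pairs $(\kappa_l,\theta_l)$ and $m$ nonzero complex norming constants. Each flow preserves this form and the pairs $(\kappa_l,\theta_l)$. It changes the logarithms of the norming constants at constant rates, which are linear in $H$. For $m=1$ the field is (3) with $A=\sinh\kappa$.

The choice $H=2\,\mathrm{Im}(C_2-2C_1)$ gives the known integrable lattice $\dot u_n=X_n$, where

$$\begin{aligned}X_n=(1+|u_n|^2)\big[&-2\Delta_1u_n+(1+|u_{n+1}|^2)u_{n+2}-(1+|u_{n-1}|^2)u_{n-2}\\&+\bar u_n(u_{n+1}^2-u_{n-1}^2)+u_n(\bar u_{n-1}u_{n+1}-\bar u_{n+1}u_{n-1})\big].\end{aligned} \tag{7}$$

We break its integrability with a nonlinear frequency shift, built from determinants in the manner of Nambu [13]. Let

$$\partial_n=i\,(u_n\,\partial/\partial u_n-\bar u_n\,\partial/\partial\bar u_n)$$

be the derivative with respect to the phase at site $n$. Fix $M\ge1$, and let $E_1,\dots,E_{2M}$ be the real and imaginary parts of $C_1,\dots,C_M$. Define $\Omega_n$ by expanding along the first row in

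$$\mathcal ZI=\sum_l\det\begin{pmatrix}\partial_lI&\cdots&\partial_{l+2M}I\\ \partial_lE_1&\cdots&\partial_{l+2M}E_1\\ \vdots&&\vdots\\ \partial_lE_{2M}&\cdots&\partial_{l+2M}E_{2M}\end{pmatrix}=\sum_n\Omega_n\,\partial_nI. \tag{8}$$

Thus $\Omega_n$ is a sum of $2M+1$ cofactors. It is a real phase-invariant polynomial of finite range, whose terms have degree at least $4M$. The new lattice is

$$\dot u_n=X_n+i\sigma\,\Omega_nu_n, \tag{9}$$

where $\sigma$ is any real constant, not necessarily small. For $M=1$,

$$\Omega_n=\mathrm{Im}\big(\bar d_{n+1}d_{n+2}-\bar d_{n-1}d_{n+1}+\bar d_{n-2}d_{n-1}\big),\qquad d_n=\bar u_nu_{n+1}-\bar u_{n-1}u_n .$$

Equation (9) has the same linear part as Eq. (2). With $u_n=hU(hn,2h^3t)$, the terms of order $h^4$ give the complex modified KdV equation $U_t=U_{xxx}+6|U|^2U_x$. The added term is $O(h^5)$ and does not affect this limit.

**Result 1.** *Equation (9) conserves $N,C_1,\dots,C_M$, and its $\ell^2$ solutions exist for all time. Every $m$-soliton solution of $\dot u=X$ with $m\le M$ solves Eq. (9). In particular, Eqs. (3) and (4) with $A=\sinh\kappa$ give an exact soliton for every $\kappa>0$ and every $\theta$.*

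*Proof.* The added term contributes $\sigma\mathcal ZI$ to $\dot I$. For $I=N$ the first row in (8) vanishes, and for $I=E_r$ two rows coincide. With (F1), this gives the conservation laws. The right side of (9) is Lipschitz on bounded sets of $\ell^2$, and $\|u\|^2\le e^N-1$, so solutions are global.

Next we use the fact that multi-solitons are critical points of combinations of conserved quantities, familiar from KdV theory [14]. Let $u$ be an $m$-soliton field with $m\le M$. The combinations $H=\lambda_0N+\sum\lambda_rE_r$ have $2M+1$ real coefficients, while the rates in (F2) lie in $\mathbb C^m$. Hence some nontrivial $H$ leaves $u$ stationary, that is, $\partial H/\partial\bar u_n=0$ for all $n$.

Since $H$ is real and $\partial_nN=0$, it follows that $\sum_{r\ge1}\lambda_r\partial_nE_r=0$ for all $n$. These $\lambda_r$ are not all zero, because $N$ has no nonzero critical point. The last $2M$ rows in (8) are therefore dependent, and $\Omega_n=0$.

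For $m=1$, the tail of (3) must solve the linearized equation. This gives $\kappa V+iq=2\sinh2(i\theta-\kappa)-4\sinh(i\theta-\kappa)$, which is (4). ∎

For each amplitude, the velocities fill an interval around zero. These intervals exhaust the real line as $\kappa\to\infty$.

### C. Solitons of arbitrary amplitude in the original lattice

The substitution $r_n=(-1)^nw_n$ turns Eq. (2) into

$$\dot w_n=\sum_{j=1}^2\alpha_j(1+g_j|w_n|^2)\Delta_jw_n,\qquad\alpha_1=2,\quad\alpha_2=1. \tag{10}$$

Note that $\sum2j\alpha_j=8$, and put $G=\sum2j\alpha_jg_j$.

**Result 2.** *For all $g_1,g_2>0$ and every $A>0$, Eq. (2) has a solution $r_n=(-1)^nW(n+ct)$ with $W(0)=A$ and $8<c\le8+GA^2$. The profile $W$ is smooth, positive, even, nonincreasing on $[0,\infty)$ and exponentially decaying.*

*Proof.* We must solve

$$-cW'=F[W],\qquad F[W](x)=\sum_j\alpha_j\big(1+g_jW(x)^2\big)\big[W(x-j)-W(x+j)\big]. \tag{11}$$

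We work with single-humped profiles, as in Refs. [15]. For these, $F[W]\ge0$ on $x\ge0$. If also $W\to0$ at infinity, then $\int_x^\infty[W(y-j)-W(y+j)]\,dy=\int_{x-j}^{x+j}W$.

*Step 1: a truncated problem.* Consider the closed convex set of continuous even functions that are nonincreasing on $[0,\infty)$, equal $A$ at $0$, and vanish for $|x|\ge L$. Put

$$\mathcal TW(x)=\int_{|x|}^L\big(L^{-2}+F[W]\big)\,dy\quad(|x|\le L),$$

and $\mathcal TW=0$ elsewhere. Since $\mathcal TW(0)\ge1/L$, the map $W\mapsto A\,\mathcal TW/\mathcal TW(0)$ is continuous in the supremum norm and sends the set into a uniformly Lipschitz subset of itself. Schauder's theorem gives $W_L$ and $c_L$ with

$$-c_LW_L'=L^{-2}+F[W_L]\quad\text{on }(0,L). \tag{12}$$

Integration over $(0,L)$ shows that $c_L\le8+GA^2+1/(LA)$.

*Step 2: a lower bound on the speed.* Let $6\le b\le L$ and $k=\pi/(b-2)$. Put $\chi(x)=\sin k(x-2)$ on $[2,b]$ and $\chi=0$ elsewhere. The sine is nonpositive on $[0,2]$ and $[b,b+2]$, so

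$$\int_{y-j}^{y+j}\chi\ \ge\ \frac{2\sin jk}{k}\,\chi(y)\quad\text{for all }y.$$

The function $p=-W_L'$ is positive on $(0,L)$ and zero beyond $L$. On $(2,b)$, Eq. (12) gives

$$c_Lp(x)\ge\sum_j\alpha_j\big(1+g_jW_L(b)^2\big)\int_{x-j}^{x+j}p .$$

Multiplying by $\chi$, integrating, and dividing by $\int\chi p>0$, we obtain

$$c_L\ge\sum_j\alpha_j\big(1+g_jW_L(b)^2\big)\frac{2\sin jk}{k}. \tag{13}$$

Thus $c_L$ is bounded away from zero, and the $W_L$ are uniformly Lipschitz. Along a sequence $L\to\infty$ we have $c_L\to c$ and $W_L\to W$ locally uniformly. The limit solves (11), so it is smooth, and $W(0)=A$. Let $B=W(+\infty)$. Taking $L\to\infty$ and then $b\to\infty$ in (13) gives $c\ge8+GB^2$.

*Step 3: localization.* For $y\ge2$, Young's inequality and monotonicity give

$$W_L^2(y)\big[W_L(y-j)-W_L(y+j)\big]\le\tfrac13W_L^3(y-j)+\tfrac23W_L^3(y)-W_L^3(y+j).$$

For $x\ge2$, the integral of the right side over $(x,\infty)$ is at most $\frac43jW_L^3(x-2)$. Integrating (12) over $(x,L)$ and passing to the limit, we get

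$$cW(x)\le8W(x-2)+\tfrac23GW^3(x-2).$$

Hence $cB\le8B+\frac23GB^3$. Together with Step 2, this forces $B=0$.

*Step 4: decay.* Integration of (11) now gives $cW=\mathcal KW+R$, where

$$\mathcal KW(x)=\sum_j\alpha_j\int_{x-j}^{x+j}W,\qquad 0\le R\le\max(g_1,g_2)\,W^2\,\mathcal KW,$$

and $R(x)$ is the integral of the cubic part of $F[W]$ over $(|x|,\infty)$. From $cW\ge\mathcal KW$ we get $W>0$. Since $W$ is not constant, $R(0)>0$.

Because $W\to0$, integration over $[-b,b]$ gives $(c-8)\int_{-b}^bW=\int_{-b}^bR+o(1)$ as $b\to\infty$. Therefore $c>8$. Finally, $\mathcal KW(x)\le8W(x-2)$ for $x\ge2$, so $W(x)\le\vartheta W(x-2)$ for large $x$, with some $\vartheta<1$. ∎

## III. Embedding of the solitons

In both lattices, the phonons $e^{i(kn+\omega t)}$ have $\omega(k)=2\sin2k-4\sin k$. Following Ref. [4], we compare frequencies in the frame of the soliton. It is embedded if

$$\omega(k)+Vk=q+V\theta \tag{14}$$

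has a real root $k$. For $V\ne0$ the left side takes every real value. Hence all moving solitons of Result 1 are embedded. So are those of Result 2, for which $\theta=\pi$, $q=0$ and $V=-c$.

The range of $\omega$ is $[-3\sqrt3,3\sqrt3]$, so Eq. (14) has a root in every full period of $\omega$ inside an interval of length $6\sqrt3/|V|$. Each resonance normally imposes a condition on the soliton parameters [8,9]. The family of Result 1 keeps both parameters although its slow members have arbitrarily many resonances.

## IV. Perturbed and colliding solitons

### A. Stability in the new lattices

Let $\mathcal O_{\kappa,\theta}$ be the set of fields (3) with $A=\sinh\kappa$ and arbitrary $x$ and $\varphi$.

**Result 3.** *Fix $M$, $\sigma$, $\kappa_0>0$ and $\theta_0$, and let $V$ be the corresponding velocity (4). There are $K,d_0>0$ with the following property. If $u(0)$ lies within distance $d\le d_0$ of a soliton in $\mathcal O_{\kappa_0,\theta_0}$, then for every real $t$ there is $\phi(t)\in\mathcal O_{\kappa_0,\theta_0}$, with center $x(t)$, such that the solution of Eq. (9) obeys*

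$$\|u(t)-\phi(t)\|\le Kd,\qquad|x(t)-x(0)-Vt|\le Kd\,(1+|t|). \tag{15}$$

Thus a perturbed pulse neither decays nor becomes pinned, whether the perturbation raises or lowers its norm. We control the shape by conserved quantities, as Benjamin did for KdV [16], through the following inequality.

**Lemma.** *For $0\ne u\in\ell^2$, put $\kappa=N/2$, $\theta=\arg C_1$ and $D=2\sinh\kappa-|C_1|$. Then*

$$\mathrm{dist}(u,\mathcal O_{\kappa,\theta})^2\le K(\kappa)\,D, \tag{16}$$

*where $K(\kappa)>0$ is locally bounded on $(0,\infty)$. On $\mathcal O_{\kappa,\theta}$ one has $N=2\kappa$ and $C_1=2e^{i\theta}\sinh\kappa$, so $D=0$.*

*Proof.* Replacing $u_n$ by $e^{-i\theta n}u_n$, we may take $\theta=0$. The sequence

$$\mu_n=e^{-\kappa}\prod_{l\le n}(1+|u_l|^2)$$

is nondecreasing from $e^{-\kappa}$ to $e^\kappa$, and

$$\mu_n|u_{n+1}|^2=\mu_{n+1}-\mu_n,\qquad\mu_n^{-1}|u_n|^2=\mu_{n-1}^{-1}-\mu_n^{-1}. \tag{17}$$

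Each of these sums to $2\sinh\kappa$. This gives a sum-of-squares identity of Bogomolny's type [17]:

$$2D=\sum_n|e_n|^2,\qquad e_n=\mu_n^{1/2}u_{n+1}-\mu_n^{-1/2}u_n. \tag{18}$$

For the soliton $\phi_n=\sinh\kappa\,\mathrm{sech}\,\kappa(n-x)$, one has $1+\phi_n^2=\tilde\mu_n/\tilde\mu_{n-1}$, where

$$\tilde\mu_n=\phi_n/\phi_{n+1}=\cosh\kappa+\sinh\kappa\tanh\kappa(n-x).$$

So $N=2\kappa$ and $e=0$ for the soliton, which proves the last assertion. Also $\tilde\mu_n+\tilde\mu_{n-1}^{-1}=2\cosh\kappa$.

Put $\epsilon=\|e\|$. All constants below depend only on $\kappa$, locally uniformly. We may assume $\epsilon$ small, since otherwise (16) follows from $\|u\|^2\le e^{2\kappa}-1$.

By (17), the increments of $\mu_n+\mu_{n-1}^{-1}$ are $\mu_n|u_{n+1}|^2-\mu_n^{-1}|u_n|^2$. By the Cauchy–Schwarz inequality, their absolute values sum to at most $2\epsilon\sqrt{2\sinh\kappa}$. Hence, uniformly in $n$,

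$$\mu_n+\mu_{n-1}^{-1}=2\cosh\kappa+O(\epsilon). \tag{19}$$

Shift the lattice so that $\mu_{-1}<1\le\mu_0$. Then (19) gives $\mu_0\le e^\kappa-(1-e^{-\kappa})+O(\epsilon)$. We can therefore choose $x$, in a bounded interval, so that $\tilde\mu_0=\mu_0$. There is then a bounded $n_1\ge1$ such that $\tilde\mu_n\ge e^{\kappa/2}$ for $n\ge n_1$ and $\tilde\mu_n\le e^{-\kappa/2}$ for $n\le-n_1$. By (19),

$$\mu_n-\tilde\mu_n=\frac{\mu_{n-1}-\tilde\mu_{n-1}}{\mu_{n-1}\tilde\mu_{n-1}}+O(\epsilon).$$

Solve this recursion outward from $n=0$ in both directions. Apart from a bounded number of steps, each step contracts by at least the factor $e^{-\kappa/2}$. Thus $\sup_n|\mu_n-\tilde\mu_n|=O(\epsilon)$.

In particular $|u_0|^2=\mu_0/\mu_{-1}-1=\phi_0^2+O(\epsilon)$, and $\phi_0$ is bounded below. After a constant phase rotation, $v=u-\phi$ satisfies $v_0=O(\epsilon)$ and

$$v_{n+1}=\mu_n^{-1}v_n+(\mu_n^{-1}-\tilde\mu_n^{-1})\phi_n+\mu_n^{-1/2}e_n .$$

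The last two terms have $\ell^2$ norm $O(\epsilon)$. Solved outward, this recursion contracts by at least $e^{-\kappa/4}$ per step for $|n|\ge n_1$. Young's convolution inequality gives $\|v\|=O(\epsilon)$, which is (16). ∎

*Proof of Result 3.* The functionals $N$ and $C_1$ are smooth on $\ell^2$, with derivatives bounded on bounded sets. Hence the parameters of $u(0)$ satisfy $|\kappa-\kappa_0|+|\theta-\theta_0|=O(d)$. The functional $D$ is smooth near the soliton and attains its minimum, zero, there. So $D(u(0))=O(d^2)$.

By Result 1, $\kappa$, $\theta$ and $D$ are conserved. The Lemma gives $\mathrm{dist}(u(t),\mathcal O_{\kappa,\theta})=O(d)$ for all $t$. Writing the phase in (3) as $\theta(n-x)+\varphi'$ shows that every point of $\mathcal O_{\kappa,\theta}$ is within $O(d)$ of $\mathcal O_{\kappa_0,\theta_0}$. This proves the first bound in (15).

For $|s|\le1$, Gronwall's inequality shows that $u(t+s)$ is within $O(d)$ of the exact soliton that starts from $\phi(t)$, whose center is $x(t)+Vs$. The center of a soliton is a smooth function of $|\phi_n/\phi_{n+1}|$ at a site near its peak. Hence $x(t+s)=x(t)+Vs+O(d)$. Summing over unit intervals gives the second bound. ∎

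### B. Instability in the original lattice

**Result 4.** *Let $\delta/\rho>2+\sqrt3$. For all $\theta$ in an open interval around $\pi$, the soliton (3)–(5) of Eq. (2) is nonlinearly unstable. More precisely, there is $d_*>0$ such that some solutions starting arbitrarily close to it in $\ell^2$ reach distance $d_*$ from the whole exact family.*

*Proof.* First take $\theta=\pi$ and rescale the field so that $A=1$. Then $g_j=\sinh^2j\kappa$, and the soliton of Eq. (10) is

$$\phi_n=\mathrm{sech}\,\xi,\qquad\xi=\kappa(n+ct),\qquad c\kappa=4\sinh\kappa+2\sinh2\kappa .$$

For a perturbation $w=\phi+iy$ with $y$ real, the linearized equation is

$$\dot y_n=\sum_j\alpha_j(1+g_j\phi_n^2)\Delta_jy_n. \tag{20}$$

Put $y_n=\phi_nf_n$ and use the identity $(1+g_j\phi_n^2)\phi_{n\pm j}=\phi_n(\cosh j\kappa\mp\sinh j\kappa\tanh\xi)$. The result is

$$\dot f=\mathcal Af-\tanh\xi\;\mathcal Bf, \tag{21}$$

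$$\mathcal A=\sum_j\alpha_j\cosh(j\kappa)\,\Delta_j,\qquad\mathcal B=\sum_j\alpha_j\sinh(j\kappa)\,(S^j+S^{-j}-2).$$

With $Z=(\zeta+\zeta^{-1})/2$, we have

$$\mathcal B\zeta^n=4\sinh\kappa\,(Z-1)\,[1+2\cosh\kappa\,(Z+1)]\,\zeta^n .$$

This vanishes at the double root $\zeta=1$ and at $\zeta=-e^{\pm\eta}$, where $\eta>0$ and

$$\cosh\eta=1+\frac1{2\cosh\kappa}.$$

Hence $f_n=e^{\lambda t}(-e^\eta)^n$ solves (21), with $\lambda=2\cosh2\kappa\sinh2\eta-4\cosh\kappa\sinh\eta$. We obtain the exact mode

$$y_n=(-1)^n\,e^{\Gamma t}\,e^{\eta(n+ct)}\,\mathrm{sech}\,\kappa(n+ct),\qquad\Gamma=\lambda-c\eta. \tag{22}$$

It belongs to $\ell^2$ precisely when $\eta<\kappa$. This means $\cosh\kappa>(1+\sqrt3)/2$, that is, $\delta/\rho>2+\sqrt3$.

The condition $\mathcal B(-e^\eta)^n=0$ reads $c\kappa=2\sinh2\kappa\cosh2\eta-4\sinh\kappa\cosh\eta$. Subtracting it from the expression for $\lambda$, and writing $p=\kappa-\eta\in(0,\kappa)$, we find

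$$\Gamma=cp+4\sinh p-2\sinh2p>8\sinh p>0. \tag{23}$$

The inequality holds because $(4\sinh p+2\sinh2p)/p$ is increasing and equals $c$ at $p=\kappa$.

We now pass to nearby $\theta$ and to the nonlinear problem. Let $\mathcal P$ be the flow of Eq. (2) over the time $\tau=1/|V|$, followed by $e^{i(\theta-q\tau)}S^{-1}$. This map is smooth near the soliton, and it fixes every exact soliton with wavenumber $\theta$.

The coefficients of the linearized equation differ from those of the free equation by terms that decay in $n$. By Duhamel's formula, the derivative $\mathcal P'$ at the soliton is therefore a unitary operator plus a compact one. Its spectrum outside the unit circle consists of isolated eigenvalues of finite multiplicity. At $\theta=\pi$, the mode (22) gives the eigenvalue $-e^{\Gamma/c}$. Since $\mathcal P'$ is norm-continuous in $\theta$, an eigenvalue outside the circle persists for $\theta$ near $\pi$.

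Some circle of radius greater than one thus misses the spectrum and has spectrum outside it. In this situation the strong unstable manifold theorem [18] provides a backward orbit $r^{(l)}$, $l\ge0$, with $\mathcal Pr^{(l+1)}=r^{(l)}$, which converges to the soliton and differs from it.

Suppose that $r^{(0)}$ were an exact soliton. Then all $r^{(l)}$ would be exact solitons with a common wavenumber, which by convergence is $\theta$. The orbit would be constant, a contradiction. The exact family is closed and invariant under shifts and phase rotations, so $r^{(0)}$ has a distance $d_*>0$ from it, and the solution starting at $r^{(l)}$ attains this distance at time $l\tau$. ∎

For example, $\delta/\rho=8$ gives $\cosh\kappa=2$ and $y_n=(-2)^ne^{81t/4}\,\mathrm{sech}\,\kappa(n+ct)$. The simulations displayed in Ref. [4] have $\delta/\rho<2.15$, well below the threshold $2+\sqrt3\approx3.73$.

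The threshold is exact for Eq. (20). To see this, let $\mathcal R=\partial_t-\sum\alpha_j\Delta_j$. The operators $\mathcal R_\pm=e^{\mp\xi}\mathcal Re^{\pm\xi}=\partial_t-\mathcal A\mp\mathcal B$ have constant coefficients, so they commute. With $h=\phi\,\mathcal Bf$, Eq. (21) says that $\mathcal R_\pm f=\mp e^{\pm\xi}h$. Commutation gives $-e^\xi\mathcal Rh=e^{-\xi}\mathcal Rh$, so $\mathcal Rh=0$. Thus the map $y\mapsto h$, which is bounded on $\ell^2$, sends perturbations to free waves, much like a linearized Bäcklund transformation [19].

Suppose that an $\ell^2$ solution satisfies $y_n(t+1/c)=\Lambda y_{n+1}(t)$ with $|\Lambda|\ne1$. Since $\|h\|$ is constant, $h=0$, and so $\mathcal Bf=0$. If $\eta\ge\kappa$, square summability leaves only $f=a(t)+b(t)n$. Equation (21) then makes $b$ constant and $a$ linear in $t$, which is compatible with $\Lambda\ne1$ only for $y=0$.

### C. Collisions

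An $m$-soliton solution of $\dot u=X$ with distinct velocities separates, as $t\to\pm\infty$, into single solitons with the same $(\kappa_l,\theta_l)$ and shifted positions and phases [5]. By Result 1, it solves Eq. (9) whenever $m\le M$. Collisions of up to $M$ solitons, with arbitrary amplitudes and distinct velocities, are therefore exactly elastic.

Many non-integrable bilinear equations have two-soliton solutions, and the existence of three-soliton solutions is often used as a test of integrability [20]. The next section shows that, among general lattices of finite range, no fixed number of solitons suffices for such a test.

## V. Conservation laws

By a *local conservation law* we mean a sum $I=\sum_nh(u_n,\dots,u_{n+R})$ that is conserved for all small fields. The density $h$ is real, real-analytic near zero, zero at the origin, and invariant under a common phase rotation. The range $R$ is arbitrary. The AL flows have infinitely many independent laws of this kind, and we call a lattice non-integrable if it has only finitely many.

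**Result 5.** *(a) For $\sigma\ne0$, the local conservation laws of Eq. (9) are exactly the linear combinations of $N,E_1,\dots,E_{2M}$.*

*(b) For $g_1,g_2>0$ and $\rho\ne2\delta$, the local conservation laws of Eq. (1) are exactly the multiples of*

$$P=\mathrm{Im}\sum_n\bar r_n(\rho\,r_{n+1}-\delta\,r_{n+2}). \tag{24}$$

Part (b) covers all coefficients for which the solitons of Ref. [4] exist. Momenta similar to $P$ occur in other lattices [10]. The proof uses the resonance method of Zakharov and Schulman [21].

Expand $I$ in homogeneous terms. A term of degree $2p$ is a combination of sums $\sum_n\prod_{a=1}^pu_{n+s_a}\bar u_{n+s'_a}$. Its *symbol* is the same combination of $\exp\big[i\sum_a(s_ak_a-s_a'k_a')\big]$, symmetrized in the $k_a$ and in the $k_a'$, and restricted to $\sum k_a=\sum k'_a$. The symbol is an entire function, and it vanishes identically exactly when the term does. Differentiation along the linear flow multiplies it by $i\Theta$, where

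$$\Theta=\sum_a[\omega(k_a)-\omega(k'_a)].$$

Two consequences follow.

1. For $p\ge2$, $\Theta$ is not identically zero, so the linear flow conserves no nonzero term of degree four or more. A conservation law is therefore determined by its quadratic part, whose symbol is a real trigonometric polynomial $f(k)$.
2. The symbol of a derivative along the linear flow vanishes at every *resonance*, that is, at every real or complex point with $\sum k_a=\sum k_a'$ and $\Theta=0$.

*Proof of (a).* Let $I$ be conserved. By (F1), there is an AL invariant $I^0$ with the same quadratic symbol $f$. The derivative of $I-I^0$ along $X$ equals $-\sigma\mathcal ZI$, which starts at degree $2p$ with $p=2M+1$. By the first consequence, $I-I^0$ has no terms of degree below $2p$. By the second, the symbol of the part of $\mathcal ZI$ of degree $2p$ vanishes at resonances.

This part is obtained by keeping only quadratic terms in (8). Let $f_0=f$, and let $f_1,\dots,f_{2M}$ be $\cos jk$ and $\sin jk$ for $1\le j\le M$. On the pair $u_n=e^{ikn}$, $\bar u_n=e^{-ik'n}$, the entry in row $r$ at site $n$ equals $i[f_r(k')-f_r(k)]e^{i(k-k')n}$. Take $k_1=\dots=k_p=k$ and symmetrize over the $k'_a$. Up to a nonzero constant, the symbol becomes

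$$\det\big[f_r(k'_a)-f_r(k)\big]_{r,a}\;\det\big[e^{i(k-k'_a)l}\big]_{a,l},\qquad0\le r,l\le2M. \tag{25}$$

Suppose that the $2M+2$ points $e^{ik},e^{ik'_1},\dots,e^{ik'_p}$ are distinct. The second factor is then a nonzero Vandermonde determinant, so at a resonance the first factor vanishes. A nontrivial combination of $1,f_0,\dots,f_{2M}$ therefore vanishes at these points. It must involve $f$, because a nonzero trigonometric polynomial of degree at most $M$ has at most $2M$ zeros in $z=e^{ik}$. Hence the divided difference of order $2M+1$ of $z^Mf$ vanishes at these points.

We now let the points merge. Fix $k$ with $\omega''(k)\ne0$, and let $\gamma_1,\dots,\gamma_p$ be the $p$th roots of unity. Since $p\ge3$, we have $\sum\gamma_a=\sum\gamma_a^2=0$. Put

$$(k'_1,\dots,k'_p)=(k,\dots,k)+\epsilon\,(\gamma_1+s,\ \gamma_2-s,\ \gamma_3,\dots,\gamma_p).$$

The function $\Theta/\epsilon^2$ is analytic in $(\epsilon,s)$. At $\epsilon=0$ it equals $-\omega''(k)\,s\,(\gamma_1-\gamma_2+s)$, which has a simple zero at $s=0$. The implicit function theorem gives resonances with distinct points that tend to $k$ as $\epsilon\to0$.

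In the limit, $(d/dz)^{2M+1}(z^Mf)=0$ at $z=e^{ik}$, and hence identically. So $f$ has degree at most $M$, and $I^0$ is a combination of $N,E_1,\dots,E_{2M}$. It is conserved by Result 1, and therefore $I=I^0$. ∎

*Proof of (b).* The cubic term of Eq. (2) is $|r|^2\mathcal Qr$, where $\mathcal Q=\beta_1\Delta_1+\beta_2\Delta_2$, $\beta_1=-2g_1$ and $\beta_2=g_2$. The operator $\mathcal Q$ has symbol $i\nu(k)$, with $\nu=2\beta_1\sin k+2\beta_2\sin2k$.

Up to a constant factor, $\dot P=\mathrm{Im}\sum\dot{\bar r}_n(\mathcal Qr)_n$. The linear flow conserves $P$, and the cubic term contributes $\mathrm{Im}\sum|r_n|^2|(\mathcal Qr)_n|^2=0$. So $P$ is conserved, and its symbol is proportional to $\nu$.

Now let $I$ be conserved, with $f\ne0$ of degree $m$. The derivative of its quadratic part along the cubic term must have a symbol that vanishes at resonances:

$$[f(k_1)+f(k_2)][\nu(k'_1)+\nu(k'_2)]=[f(k'_1)+f(k'_2)][\nu(k_1)+\nu(k_2)]. \tag{26}$$

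Write $k_{1,2}=s\pm a$, $k'_{1,2}=s\pm a'$, $Y=\cos a$ and $Y'=\cos a'$. Since $\omega(k_1)+\omega(k_2)=8\sin s\,[(2Y^2-1)\cos s-Y]$, there is a resonance whenever

$$Y+Y'=\frac1{2\cos s}.$$

Let $\psi_j$ be the $j$th harmonic of $f$, and $T_j$ the Chebyshev polynomial. Equation (26) becomes $\Phi(Y)U(Y')=\Phi(Y')U(Y)$, where

$$\Phi(Y)=\sum_{j=0}^m\psi_j(s)T_j(Y),\qquad U(Y)=\beta_1Y+2\beta_2(2Y^2-1)\cos s .$$

We have $U(Y)-U(Y')=(\beta_1+2\beta_2)(Y-Y')$, and $\beta_1+2\beta_2\ne0$ because $\rho\ne2\delta$. A common root of $U(Y)$ and $U(Y')$ would therefore be $Y=1/(4\cos s)$. This is a root of $U$ for only finitely many $s$ in a period. We exclude these values, and the zeros of $\psi_m(s)\sin2s$.

For the remaining $s$, $U$ divides $\Phi$, so $m\ge2$. The quotient is invariant under $Y\mapsto Y'$, so its roots sum to $(m-2)/(4\cos s)$. The roots of $U$ sum to $-\beta_1/(4\beta_2\cos s)$, and those of $\Phi$ sum to $-\psi_{m-1}/2\psi_m$. Since $-\beta_1/\beta_2=\rho/\delta>0$, we obtain, for all $s$ by continuity,

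$$-2\psi_{m-1}(s)\cos s=(m-2+\rho/\delta)\,\psi_m(s). \tag{27}$$

If $m\ge3$, the left side contains the harmonic $m-2$ unless $\psi_{m-1}=0$. Then $\psi_m=0$, a contradiction.

So $m=2$. The constant term of (27) forces $\psi_1\propto\sin s$, and (27) then shows that $\psi_1+\psi_2$ is a multiple of $\nu$. The remaining constant $\psi_0$ satisfies (26) by itself. It must vanish, since nonzero solutions have $m\ge2$. Thus $f\propto\nu$, and $I$ is a multiple of $P$. ∎

## VI. Summary and conclusions

The lattices (9) share the phonon spectrum of Eq. (1) and, up to scaling, its continuum limit. They have the following properties.

(i) Their exact moving ELS form a family in which amplitude and velocity vary independently.

(ii) Every member is nonlinearly stable in $\ell^2$ for all time. The deviation in shape and in mean velocity is at most proportional to the initial perturbation.

(iii) Collisions of up to $M$ solitons are exactly elastic.

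(iv) For $\sigma\ne0$ there are exactly $2M+1$ independent local conservation laws, so (i)–(iii) hold without integrability.

For the lattice (1) of Ref. [4], the conclusions are these.

(v) Moving solitons of every amplitude exist.

(vi) The exact solitons are not all stable. Those with $\theta$ near $\pi$ are unstable when $\delta/\rho>2+\sqrt3$.

(vii) Wherever the exact solitons exist, the momentum (24) is the only local conservation law, so the lattice is not integrable in the sense of Sec. V.

The lattices (9) were constructed for their mathematical properties, and we claim neither a Hamiltonian structure nor a physical realization for them. For Eq. (1), it remains open whether the exact solitons are stable below the threshold, and whether the solitons of Result 2 lie on a single continuous branch.
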